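\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\An}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\sH}{\mathsf H}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\db}{\bar\partial}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{The global geometry of the difference Drinfeld--Sokolov reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
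We determine the global Poisson geometry of the Drinfeld--Sokolov reduction for $p$--difference operators, for holomorphic loops in any simply connected simple complex group $G$. The main result is a homotopy principle: the moment map which sends a wave function of a difference oper to a $\db$--connection on the elliptic curve $E=\C^*/p^{\Z}$ is a surjective Serre fibration.

It follows that the symplectic leaves of the classical deformed $W$--algebra correspond bijectively to $G$--bundles on $E$. Every $G$--bundle is defined by a nonsingular oper with Laurent polynomial coefficients. The reduced space is Morita equivalent to a linear Poisson space, the coadjoint space of the current algebra on $E$, and its symplectic periods recover the curve $E$.
\end{abstract}

\section*{Introduction}

The Drinfeld--Sokolov reduction for difference operators was constructed in \cite{FRS}, \cite{SS}. To a simply connected simple complex group $G$ and a number $p$, $0<|p|<1$, it attaches a Poisson manifold $\cS$. The points of $\cS$ are difference connections in Steinberg normal form, now called difference opers \cite{FKSZ}. For $G=SL_n$ they are scalar difference operators, and the bracket is that of the classical deformed $W$--algebra \cite{FR}. The r--matrix needed for the reduction is elliptic. With a view to quantization, Sevostyanov \cite{Se} described the reduction by first class constraints, and used an isomorphism of Ginzburg--Weinstein type to remove the elliptic functions from them.

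These papers give formulas for the bracket. They leave open what $\cS$ is as a Poisson manifold, and whether the elliptic curve belongs to $\cS$ or only to the formulas. For the Virasoro algebra the corresponding problem is the classification of coadjoint orbits \cite{LP}, \cite{Ki}, \cite{Sg}. For the Gelfand--Dickey brackets the symplectic leaves are labelled by the monodromy and by a homotopy class of nondegenerate curves \cite{OK}. To our knowledge the leaves of $\cS$ have not been classified even for $SL_2$.

We solve this problem for all $G$, with loops holomorphic on $\C^*$. An oper $T$ defines a $G$--bundle $P_T$ on $E=\C^*/p^{\Z}$. Call a smooth solution $f:\C^*\to G$ of $f(pz)=T(z)f(z)$ a wave function. The wave functions of all opers form a symplectic manifold $\cP$ with two projections
\[
\cS\ \stackrel{\pi}{\longleftarrow}\ \cP\ \stackrel{\mu}{\longrightarrow}\ \cA=\Omega^{0,1}(E,\g),
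\qquad \pi(f)=T,\quad \mu(f)=f^{-1}\db f .
\]
Our main result, Theorem \ref{main}, is that {\em $\mu$ is a surjective Serre fibration}. In section \ref{s3} we deduce the following.

\begin{itemize}
\item The symplectic leaves of $\cS$ are in bijection with the isomorphism classes of holomorphic $G$--bundles on $E$. Unstable bundles occur, and there is no further discrete invariant.
\item Every holomorphic difference connection is gauge equivalent to an oper with Laurent polynomial coefficients and no apparent singularities. By contrast, the Steinberg section in $G$ meets only the regular conjugacy classes.
\item The Poisson manifold $\cS$ is Morita equivalent to the linear Poisson space $\cA$. This is a global Ginzburg--Weinstein theorem in Morita form. It makes the deformed $W$--algebra modular invariant up to Morita equivalence.
\item The periods common to all the leaves form the period lattice of $E$. Hence no change of variables can remove the elliptic curve from $\cS$.
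\end{itemize}
The same results hold for the reductions attached to all elliptic conjugacy classes of the Weyl group.

The space $\cA$ and its leaves were studied by Etingof and Frenkel \cite{EF}. The correspondence between twisted conjugacy classes of loops and bundles on $E$ goes back to Looijenga (see \cite{EF}, \cite{BG}). Khazaeipoul \cite{Kh} uses the space of all smooth $f$ with $f(pz)f(z)^{-1}$ holomorphic as a Morita correspondence between the unreduced loop group and $\cA$. Our $\cP$ is the part of that space lying over $\cS$, and we claim no novelty for the Wess--Zumino shape of its two--form. The new point is that restriction to $\cS$ loses no bundles and changes no homotopy groups.

For differential operators, Poisson structures on wave functions appear in \cite{MS}, and Morita equivalences in \cite{AM}, \cite{Kh2}. Etingof and Khesin \cite{EK} related the leaves of their affine Gelfand--Dickey brackets to bundles on $E$. Existence theorems for formal and for meromorphic difference oper structures were obtained recently in \cite{KS}, \cite{Ka}. In the meromorphic case singularities are allowed, and the questions treated here are different.

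The proof rests on the fact that a curve in $E$ has infinitely many lifts to $\C^*$. By Runge's theorem an oper can be prescribed almost freely on arcs of these lifts without changing its bundle. Products of elements of the Steinberg section fill $G$, so far enough along the covering the wave function can be prescribed too. This gives a uniform estimate for the lifting of paths. Approximation followed by a finite--dimensional correction is a classical device in Oka theory \cite{GN}, \cite{Fo}. Writing a null--homotopic map as a product of elementary factors is in the spirit of \cite{Va}.

\section{The Poisson geometry of the space of wave functions}\label{s1}

In this section we recall the reduction and put its bracket in a form free of r--matrices. We then show that $\pi$ and $\mu$ form a dual pair. Infinite--dimensional manifolds are modelled on Fr\'echet spaces. A symplectic form is a closed, weakly nondegenerate two--form.

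\subsection{Difference opers and the cross--section theorem}

Let $G$ be a connected, simply connected, simple complex Lie group, realized as a group of matrices. Fix a Cartan subgroup $H$ and opposite maximal unipotent subgroups $N,\overline N$, with Lie algebras $\mathfrak h,\mathfrak n,\overline{\mathfrak n}\subset\g$. Put $\mathfrak b=\mathfrak h+\mathfrak n$. Normalize the invariant form $(\,,)$ so that long roots have square length $2$.

Let $w$ be an element of the Weyl group which is elliptic, i.e.\ has no nonzero fixed vector in $\mathfrak h$, and has minimal length in its conjugacy class. We use the same letter for its Tits representative. Put
\[
N'=N\cap w\overline Nw^{-1},\qquad \mathfrak n'=\operatorname{Lie}N',\qquad S=N'w,\qquad M=NwN .
\]
Multiplication $S\times N\to M$ is an isomorphism. In \cite{SS}, \cite{Se} one has $w=s^{-1}$, where $s$ is a Coxeter element. Finite--dimensional reductions for other classes are studied in \cite{Se2}.

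A loop will mean a holomorphic map on $\C^*$; spaces of loops carry the compact--open topology. We write $\cG,\mathcal N,\cS,\mathcal M$ for the loops in $G,N,S,M$, and $\bg,\bh,\bn,\bn',\bb$ for the loops in the corresponding Lie algebras. Elements of $\cS$ are called {\em opers}. The map $t\mapsto e^tw$ identifies $\bn'$ with $\cS$.

Fix $p$ with $0<|p|<1$. Let $\gamma$ be the unit circle, and put
\[
(\sigma X)(z)=X(pz),\qquad \langle X,Y\rangle=\frac1{2\pi i}\oint_\gamma (X,Y)\frac{dz}z .
\]
On holomorphic loops this pairing is $\sigma$--invariant. The gauge action is $g\cdot L=\sigma(g)Lg^{-1}$. We record a tangent vector $\delta L$ by $\delta L\,L^{-1}$, so that the infinitesimal action of $\xi\in\bg$ is
\[
D_L\xi=\sigma\xi-\Ad_L\xi .
\]
A loop $L$ defines the holomorphic $G$--bundle $P_L=(\C^*\times G)/\{(z,g)\sim(pz,L(z)g)\}$ on $E$. Two such bundles are isomorphic exactly when the loops are gauge equivalent.

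\begin{proposition}\label{cross}
The map $\mathcal N\times\cS\to\mathcal M$, $(n,T)\mapsto n\cdot T$, is bijective, and its inverse is polynomial in finitely many shifts of its argument. For $T\in\cS$ the operator $D_T$ is injective on $\bn$, and
\begin{equation}\label{split}
\bn+\Ad_T\bn=\bn'\oplus D_T\bn .
\end{equation}
The two projections are difference operators with coefficients polynomial in shifts of $T$.
\end{proposition}

\pf For Coxeter elements this is the cross--section theorem of \cite{SS}. We adapt the argument of He and Lusztig \cite{HL}.

Let $\beta(x)$ be the positive braid of a Weyl group element $x$, and let $w_0$ be the longest element. Some power $\beta(w)^d$ is left divisible by $\beta(w_0)$. Indeed, this holds for one minimal length element of each elliptic class by \cite{GM} (see \cite[3.7]{HL}). It is preserved by cyclic shifts, because $\beta(w_0)$ normalizes the braid monoid. Finally, cyclic shifts connect all minimal length elements of the class \cite[3.2.7]{GP}.

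Each point of the $d$--fold product $M\times_N\dots\times_NM$ has a unique representative $(T_1,\dots,T_{d-1},T_dm)$ with $T_i\in S$ and $m\in N$. By \cite[2.8, 2.9]{HL}, a product of cells $NxN$ of this kind, together with its $N\times N$--action and the function $m$, depends only on the product of the braids $\beta(x)$. We may therefore take the first cell to be $Nw_0N$. Since $N\cap w_0\overline Nw_0^{-1}=N$, it follows that $m$ is invariant under left multiplication by $N$.

For $L\in\mathcal M$ define $F:\mathcal N\to\mathcal N$ by $\sigma(n)L\in\cS\,F(n)$. Then $n\cdot L\in\cS$ if and only if $F(n)=n$. By induction, $F^d(n)$ is the value of $m$ at
\[
\big(\sigma^d(n)\sigma^{d-1}(L),\ \sigma^{d-2}(L),\ \dots,\ L\big).
\]
This does not depend on $n$. Hence $F$ has the unique fixed point $F^d(1)$, which is polynomial in shifts of $L$. The other assertions follow by differentiating at $(1,T)$. \epf

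\subsection{The reduced Poisson structure}

Put $\theta=w^{-1}\sigma$ on $\bh$. The operator $(1-\theta)^{-1}$ multiplies the $j$--th Laurent coefficient by $(1-p^jw^{-1})^{-1}$. These matrices are uniformly bounded, so the operator is continuous on $\bh$. Let
\[
r_+=P_{\overline{\mathfrak n}}+(1-\theta)^{-1}P_{\mathfrak h},\qquad r_-=r_+-1,
\]
where $P_{\overline{\mathfrak n}},P_{\mathfrak h}$ are the projections in $\g=\mathfrak n\oplus\mathfrak h\oplus\overline{\mathfrak n}$. For a function $\varphi$ with $\delta\varphi=\langle X_\varphi,\delta L\,L^{-1}\rangle$, the gauge covariant bracket of \cite{SS}, \cite{Se} is, after multiplication by $-1/2$,
\begin{equation}\label{br}
\{\varphi,\psi\}(L)=\langle D_L\zeta_\varphi,X_\psi\rangle,\qquad
\zeta_\varphi=r_+\Ad_L^{-1}X_\varphi-r_-\sigma^{-1}X_\varphi .
\end{equation}

The tangent space to $\cS$ is $\bn'$. A {\em covector} is a functional on $\bn'$ of the form $\langle X,\cdot\rangle$ with $X\in\bg$. Brackets are defined for functions whose differentials are covectors. To compute the reduced bracket, one extends functions on $\cS$ to $\mathcal N$--invariant functions on $\mathcal M$, represents their differentials by elements of $\bg$, and applies (\ref{br}). We write $\{\varphi,\psi\}=d\psi(\Pi\, d\varphi)$.

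\begin{proposition}\label{red}
For $T\in\cS$ let $\Lambda_T=\{\xi\in\bg:\ D_T\xi\in\bn'\}$. For every covector $\alpha$ there is a unique $\xi_\alpha\in\Lambda_T$ with $\langle\sigma\xi_\alpha,\cdot\rangle=\alpha$ on $\bn'$. It depends smoothly on $(T,\alpha)$, and $\Pi_T\alpha=D_T\xi_\alpha$.
\end{proposition}

\pf Write $T=n'w$ with $n'$ a loop in $N'$.

{\em Uniqueness.} Suppose that $v=D_T\xi\in\bn'$ and $\sigma\xi\perp\bn'$. Put $X=\Ad_T\xi=\sigma\xi-v$. As $\bn$ is isotropic, $X\perp\bn'$. For $\nu\in\bn$,
\[
\langle X,D_T\nu\rangle=\langle\sigma\xi-v,\sigma\nu\rangle-\langle\xi,\nu\rangle=0 .
\]
By (\ref{split}), $X$ is orthogonal to $\bn$ and to $\Ad_T\bn$. Thus $X\in\bb$ and $\xi\in\bb$. Comparing Cartan components gives $\sigma\xi_{\mathfrak h}=X_{\mathfrak h}=w\xi_{\mathfrak h}$, so $\xi_{\mathfrak h}=0$. Now $\xi\in\bn$ and $D_T\xi\in\bn'$, and Proposition \ref{cross} gives $\xi=0$.

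{\em Existence.} Extend $\alpha$ to the space (\ref{split}) by zero on $D_T\bn$. Taking the adjoint of the projection onto $\bn'$, we represent this extension by some $X\in\bg$, smooth in $(T,\alpha)$. This is the gradient used in the reduction. Since $X\perp D_T\bn$, the element $Z=\Ad_T^{-1}X-\sigma^{-1}X$ lies in $\bb$. With $y=(1-\theta)^{-1}Z_{\mathfrak h}$ we get
\[
\zeta=\sigma^{-1}X+y,\qquad
D_T\zeta=\sigma y-\Ad_T(\theta y)+\Ad_TZ_{\mathfrak n}.
\]
Here $\Ad_T(\theta y)=\Ad_{n'}(\sigma y)\in\sigma y+\bn'$. So $D_T\zeta$ lies in the space (\ref{split}), and $D_T\zeta=v+D_T\nu$ with $v\in\bn'$, $\nu\in\bn$. By (\ref{br}), $\Pi_T\alpha=v$. The element $\xi_\alpha=\zeta-\nu$ satisfies $D_T\xi_\alpha=v$ and $\sigma\xi_\alpha\in X+\bb$, as required. \epf

\subsection{Wave functions and their symplectic structure}

Let $\cA$ be the space of smooth $\g$--valued $(0,1)$--forms on $E$. The current group $\cG_E=C^\infty(E,G)$ acts on it by $a^k=k^{-1}ak+k^{-1}\db k$. Put $\db_a=\db+\operatorname{ad}a$. The Poisson structure of \cite{EF} on $\cA$ is given, for $x,y\in C^\infty(E,\g)$, by
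\[
\{\ell_x,\ell_y\}(a)=\ell_x(\db_ay),\qquad
\ell_x(a)=\frac1{2\pi i}\int_E\frac{dz}z\wedge(x,a).
\]
It is the linear structure on a level hyperplane in the dual of the centrally extended current algebra. We use the following facts from \cite{EF}. The orbits of $\cG_E$ correspond bijectively to the holomorphic $G$--bundles on $E$ (Proposition 3.2). The orbits of the constant $\mathfrak h$--valued forms have dense union (\S\S3, 4). The group $\cG_E$ is connected and $\pi_1(\cG_E)=\Z$ (Theorem 2.1).

Define the space of {\em wave functions}
\[
\cP=\{f\in C^\infty(\C^*,G):\ \sigma(f)f^{-1}\in\cS\},\qquad
\pi(f)=\sigma(f)f^{-1},\quad \mu(f)=f^{-1}\db f .
\]
The form $\mu(f)$ descends to $E$, since $\pi(f)$ is holomorphic. A wave function is a smooth trivialization of $P_{\pi(f)}$, and $\mu(f)$ is the holomorphic structure in this trivialization. The shift $\sigma$ is a diffeomorphism of $\cP$, and
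\begin{equation}\label{shift}
\mu(\sigma f)=\mu(f).
\end{equation}

The group $\cG_E$ acts on $\cP$ by right multiplication, simply transitively on the fibres of $\pi$. Moreover, $\pi$ has a section. Let $\An=\{|p|\le|z|\le1\}$. Choose a smooth function $\chi:\An\to[0,1]$ equal to $0$ near $\gamma$ and to $1$ near $p\gamma$, and a smooth path $w(\lambda)$ from $1$ to $w$. For $T=e^tw$ put $f_T(z)=e^{\chi(z)t(z/p)}w(\chi(z))$ on $\An$, and extend by $\sigma f_T=Tf_T$. Thus
\begin{equation}\label{triv}
\cP\simeq\cS\times\cG_E .
\end{equation}

A tangent vector at $f$ is a smooth function $\xi=\delta f\,f^{-1}$ with $D_T\xi\in\bn'$, where $T=\pi(f)$. We have
\[
d\pi(\xi)=D_T\xi,\qquad d\mu(\xi)=\Ad_f^{-1}\db\xi .
\]
So $\ker d\mu=\Lambda_T$ and $\ker d\pi=\Ad_fC^\infty(E,\g)$. Writing $v_i=D_T\xi_i$, put
\begin{equation}\label{Om}
\Omega(\xi_1,\xi_2)=I(\xi_1,\xi_2)-\langle v_1,\sigma\xi_2\rangle,\qquad
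I(\xi_1,\xi_2)=\frac1{2\pi i}\int_{\An}\frac{dz}z\wedge(\xi_1,\db\xi_2).
\end{equation}

\begin{theorem}\label{pair}
The form $\Omega$ is symplectic. The map $\pi$ is Poisson, the map $\mu$ is anti--Poisson, and $\ker d\pi$, $\ker d\mu$ are the symplectic orthogonals of each other.
\end{theorem}

\pf For a smooth function $\phi$, Stokes' formula reads
\begin{equation}\label{stokes}
\int_{\An}\frac{dz}z\wedge\db\phi=\oint_\gamma(\sigma\phi-\phi)\frac{dz}z .
\end{equation}
Since $\Ad_T\xi_i=\sigma\xi_i-v_i$ and $(v_1,v_2)=0$, it gives
\[
I(\xi_1,\xi_2)+I(\xi_2,\xi_1)=\langle v_1,\sigma\xi_2\rangle+\langle v_2,\sigma\xi_1\rangle .
\]
So $\Omega$ is skew.

To compute $d\Omega$, take a three--parameter family in $\cP$ with coordinate fields $\partial_i$. Then $\partial_i\xi_j-\partial_j\xi_i=[\xi_i,\xi_j]$, and the same holds for the $v_i$. Put $C(\xi)=([\xi_1,\xi_2],\xi_3)$. The alternating sum of the terms $\partial_iI(\xi_j,\xi_k)$ is
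\[
\sum_{\rm cyc}\big(I([\xi_1,\xi_2],\xi_3)-I(\xi_3,[\xi_1,\xi_2])\big)
=-\frac1{2\pi i}\int_{\An}\frac{dz}z\wedge\db\,C(\xi).
\]
The alternating sum of the terms $\partial_i\langle v_j,\sigma\xi_k\rangle$ is
\[
\sum_{\rm cyc}\big(\langle[v_1,v_2],\sigma\xi_3\rangle-\langle v_3,\sigma[\xi_1,\xi_2]\rangle\big)
=-\frac1{2\pi i}\oint_\gamma\big(C(\sigma\xi)-C(\xi)\big)\frac{dz}z .
\]
Here we expanded $C(\xi)=C(\sigma\xi-v)$ and used $C(v)=0$. The two sums agree by (\ref{stokes}), so $d\Omega=0$.

From (\ref{Om}) and skew symmetry we read off
\begin{equation}\label{ham}
\Omega(\Ad_fx,\cdot)=\mu^*\ell_x\quad(x\in C^\infty(E,\g)),\qquad
\Omega(\xi_\alpha,\cdot)=\pi^*\alpha .
\end{equation}
The first identity shows that the orthogonal of $\ker d\pi$ is $\ker d\mu$. The second, with Proposition \ref{red}, shows the converse. A vector in the kernel of $\Omega$ therefore lies in $\Lambda_T$. It equals $\xi_\alpha$ with $\pi^*\alpha=0$, so it vanishes.

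Finally, (\ref{ham}) exhibits the Hamiltonian vectors of pulled back functions. Since $d\pi(\xi_\alpha)=\Pi_T\alpha$ and $d\mu(\Ad_fx)=\db_{\mu(f)}x$, the map $\pi$ is Poisson and $\mu$ is anti--Poisson. \epf

In particular the reduced bracket satisfies the Jacobi identity for every $w$ under consideration.

\section{The moment map as a fibration}\label{s2}

In this section we prove the main theorem. We first lift small deformations of $\mu(f)$ by solving a boundary value problem. The admissible size of the deformation depends on $f$, so this alone does not lift long paths. We then move $f$ inside its fibre to a position where the admissible size depends only on $\mu(f)$.

\subsection{A boundary value problem on the annulus}

Let $\sH^s$ denote the Sobolev spaces, with norms $\|\cdot\|_s$. The spaces $\sH^2(\An)$ and $\sH^{3/2}(\gamma)$ are Banach algebras, and $\sH^1(\An)$ is a module over the first. Restriction to either boundary circle maps $\sH^2$ to $\sH^{3/2}$. We measure elements of $\cA$ by the $\sH^1(\An)$--norm of their coefficient.

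Call a linear map $U:\C^m\to\sH^{3/2}(\gamma,\g)$ {\em transversal} to $a\in\cA$ if for each nonzero $\eta\in C^\infty(E,\g)$ with $\db_a\eta=0$ there is $c$ with $\langle\eta,Uc\rangle\ne0$.

\begin{lemma}\label{fred}
If $U$ is transversal to $a$, then the operator
\[
\Theta:\ \sH^2(\An,\g)\oplus\C^m\to\sH^1(\An,\g)\oplus\sH^{3/2}(\gamma,\g),\qquad
\Theta(\kappa,c)=(\db_a\kappa,\ \sigma\kappa-\kappa-Uc),
\]
is surjective.
\end{lemma}

\pf Let $\Theta_0$ be its restriction to $c=0$. The map $\db:\sH^2(\An)\to\sH^1(\An)$ is onto. On holomorphic functions $\sigma-1$ multiplies the $j$--th Laurent coefficient by $p^j-1$. Hence for $a=0$ the kernel and the cokernel of $\Theta_0$ are both isomorphic to $\g$. The term $\operatorname{ad}a$ is compact, so $\Theta_0$ is Fredholm of index zero for every $a$.

By elliptic regularity, $\ker\Theta_0$ consists of the smooth solutions of $\db_a\eta=0$ on $E$. By (\ref{stokes}), each such $\eta$ defines a functional
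\[
(b,u)\mapsto\frac1{2\pi i}\int_{\An}\frac{dz}z\wedge(\eta,b)-\langle\eta,u\rangle
\]
which vanishes on the image of $\Theta_0$. As the index is zero, there are no other such functionals. By transversality, no nonzero one vanishes on the image of $\Theta$. \epf

\begin{lemma}\label{ift}
Let $\mathcal K$ be a compact set of pairs $(a,U)$ with $U$ transversal to $a$. There are $\varepsilon,C>0$ and a smooth map $(a,U,b,u)\mapsto(k,c)\in\sH^2(\An,G)\times\C^m$, defined for $(a,U)$ within $\varepsilon$ of $\mathcal K$ and $\|b\|_1,\|u\|_{3/2}<\varepsilon$, such that
\begin{equation}\label{bvp}
a^k=a+b\ \text{ on }\An,\qquad \sigma(k)k^{-1}=e^{Uc}e^u\ \text{ on }\gamma,
\end{equation}
and $\|k-1\|_2+|c|\le C(\|b\|_1+\|u\|_{3/2})$.
\end{lemma}

\pf Put $k=e^\kappa$ and write (\ref{bvp}) as
\[
\Big(a^k-a-b,\ \log\big(e^{-u}e^{-Uc}\sigma(k)k^{-1}\big)\Big)=0 .
\]
The left side is analytic near $\kappa=c=b=u=0$, and its linearization in $(\kappa,c)$ there is $\Theta$. By Lemma \ref{fred}, the Hilbert space right inverse $\Theta^*(\Theta\Theta^*)^{-1}$ is defined, smooth in $(a,U)$ and bounded on a uniform neighbourhood of $\mathcal K$. Substitute $(\kappa,c)=\Theta^*(\Theta\Theta^*)^{-1}x$. The derivative of the equation in $x$ is now the identity, and the contraction mapping principle gives a unique small solution, with uniform bounds. \epf

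We apply this to wave functions. Let $f\in\cP$, $b\in\cA$, $v\in\bn'$, and let $V:\C^m\to\bn'$ be linear. Put
\[
a=\mu(f),\qquad U=\Ad_{\sigma f}^{-1}V|_\gamma,\qquad u=\Ad_{\sigma f}^{-1}v|_\gamma ,
\]
and suppose that Lemma \ref{ift} applies. Then $f'=fk$ satisfies $\db f'=f'(a+b)$ on $\An$. On $\gamma$ it satisfies $\sigma f'=T'f'$, where $T'=e^{Vc}e^v\pi(f)\in\cS$.

Use the last equation to extend $f'$ to $\C^*$. The extension is continuous and piecewise $\sH^2$, so it solves $\db f'=f'(a+b)$ weakly. By interior elliptic estimates it is smooth, and it depends smoothly on $(f,V,b,v)$ in the $C^\infty$ topology. We call $f'\in\cP$ the {\em modification} of $f$. It satisfies
\begin{equation}\label{mod}
\mu(f')=\mu(f)+b,\qquad \pi(f')=e^{Vc}e^v\pi(f),
\end{equation}
and $f'=f$ if $b=0$ and $v=0$.

\begin{lemma}\label{Phi}
Let $K\subset\cP$ be compact. There is a map $V$ with values in Laurent polynomials such that the modification $f'=\Phi(f,b,v)$ is defined for all $f$ in a neighbourhood of $K$ and all $b,v$ with $\|b\|_1$, $\|v|_\gamma\|_{3/2}$ below a fixed bound. Moreover, $|c|+\|f'-f\|_2\le C(\|b\|_1+\|v|_\gamma\|_{3/2})$.
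\end{lemma}

\pf Let $f\in K$ and let $\eta\ne0$ solve $\db_{\mu(f)}\eta=0$. Then $\xi=\Ad_f\eta$ is holomorphic and $D_{\pi(f)}\xi=0$. By the uniqueness in Proposition \ref{red},
\[
\langle\eta,\Ad_{\sigma f}^{-1}v\rangle=\langle\sigma\xi,v\rangle\ne0
\]
for some Laurent polynomial $v\in\bn'$. The space of solutions $\eta$ is finite--dimensional, so some $V$ gives a transversal $U$ at $f$. Transversality is equivalent to the surjectivity of $\Theta$, which is an open condition. Hence one $V$ serves for all of $K$, and Lemma \ref{ift} applies. \epf

In particular, $b\mapsto\Phi(f,b,0)$ is a smooth local section of $\mu$ through $f$.

\subsection{Prescribing wave functions on arcs}

Fix a root vector $e\in\mathfrak n'$. Its conjugates span $\g$, and they include all nonzero multiples of $e$.

\begin{lemma}\label{words}
For some $d$, the multiplication map $S^d\to G$ has a holomorphic section over a neighbourhood of $1$.
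\end{lemma}

\pf The representative $w$ has finite order, since a power of it lies in the finite group $H^w$. The roots in any $w$--orbit sum to zero. So each orbit contains a root $\alpha>0$ with $w^{-1}\alpha<0$, that is, a root of $\mathfrak n'$. Thus every root subgroup lies in some $w^jN'w^{-j}$, and its elements are products of elements of $S=N'w$. Root subgroups generate $G$, so every element of $G$ is such a product.

Choose $g_i\in G$ such that the vectors $\Ad_{g_i}e$ form a basis of $\g$. The map
\[
(t_i)\mapsto\prod_i g_i\,\big(\exp(t_ie)\,w\big)\,\big(w^{-1}g_i^{-1}\big)
\]
is biholomorphic near $0$ and sends $0$ to $1$. Expanding its constant factors as products of elements of $S$ gives the section. \epf

\begin{proposition}\label{presc}
Let $f_y\in\cP$ be a continuous family parametrized by a cube $Y$. Let $J_1,\dots,J_m\subset\gamma$ be disjoint proper closed arcs, let $g_1,\dots,g_m\in G$, and let $\delta>0$. There are an integer $d$ and a homotopy $f_{y,\lambda}$, $0\le\lambda\le1$, such that $f_{y,0}=f_y$, $\mu(f_{y,\lambda})=\mu(f_y)$, and
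\[
\|\sigma^{d+1}f_{y,1}-g_j\|_{\sH^{3/2}(J_j)}<\delta\qquad\text{for all }y,j .
\]
\end{proposition}

\pf Put $J=\bigcup J_j$ and $T_y=\pi(f_y)$. The map $y\mapsto g_j(\sigma f_y)^{-1}$ from $Y$ to the connected group $C^\infty(J_j,G)$ is null--homotopic. Subdividing a homotopy, we write it as a product of maps with values in the neighbourhood of Lemma \ref{words}; we take the same number of factors for all $j$. We obtain $d$ and maps $T^{(1)}_y,\dots,T^{(d)}_y\in C^\infty(J,S)$, continuous in $y$, with
\begin{equation}\label{word}
T^{(d)}_y(z)\cdots T^{(1)}_y(z)f_y(pz)=g_j\qquad(z\in J_j).
\end{equation}

The circle $\gamma$ and the sets $pJ,\dots,p^dJ$ are pairwise disjoint. The complement of their union in the Riemann sphere has two components, one containing $0$ and the other $\infty$. A smooth function on an arc is a $C^2$--limit of Laurent polynomials. So Runge's theorem, applied to a thin neighbourhood of the union, gives Laurent polynomials $v_y\in\bn'$ such that, with arbitrarily small error in $C^2$,
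\[
v_y\approx0\ \text{ on }\gamma,\qquad
v_y(p^iz)\approx\log\big(T^{(i)}_y(z)T_y(p^iz)^{-1}\big)\quad(z\in J,\ 1\le i\le d).
\]
A partition of unity on $Y$ makes $v_y$ continuous in $y$.

Fix $\Phi$ from Lemma \ref{Phi} for the compact set $\{f_y\}$, before choosing the error, and put $f_{y,\lambda}=\Phi(f_y,0,\lambda v_y)$. By (\ref{mod}), $\mu$ is constant along this homotopy, and $T'_y=\pi(f_{y,1})=e^{Vc}e^{v_y}T_y$.

Let the error tend to zero. Then $c\to0$, and $f_{y,1}\to f_y$ in $\sH^2(\An)$. Since $V$ and $d$ are fixed, $T'_y(p^iz)\to T^{(i)}_y(z)$ in $C^2(J)$. All these limits are uniform in $y$. It remains to compare (\ref{word}) with
\[
f_{y,1}(p^{d+1}z)=T'_y(p^dz)\cdots T'_y(pz)f_{y,1}(pz).
\]
\epf

\subsection{The lifting theorem}

\begin{theorem}\label{main}
The map $\mu:\cP\to\cA$ is a surjective Serre fibration. For every $a\in\cA$ the inclusion $\mu^{-1}(a)\to\cP$ is a weak homotopy equivalence. In particular, $\mu^{-1}(a)$ is connected and has the weak homotopy type of $\cG_E$.
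\end{theorem}

\pf Let $Y$ be a cube and let $a_{y,t}\in\cA$, $t\in[0,1]$, be a homotopy. Suppose that a continuous lift of $a_{y,0}$ to $\cP$ is given.

{\em Step 1: a transversal map supported on arcs.} By elliptic estimates, the set
\[
Q=\{(y,t,\eta):\ \eta\in C^\infty(E,\g),\ \db_{a_{y,t}}\eta=0,\ \|\eta\|_{L^2}=1\}
\]
is compact. Each such $\eta$ is a holomorphic section of a vector bundle, so it is nonzero at some point of $\gamma$. Hence there are $g\in G$ and an open arc on which $\operatorname{Re}(\eta,\Ad_g^{-1}e)>0$. After shrinking the arc, the same inequality holds for all nearby points of $Q$.

Take a finite subcover of $Q$, and shrink its arcs to disjoint closed arcs $J_1,\dots,J_m$. Let $g_1,\dots,g_m$ be the corresponding group elements. Choose nonzero smooth functions $\phi_j\ge0$ supported in the interior of $J_j$. Then
\[
U_0c=\sum_jc_j\phi_j\Ad_{g_j}^{-1}e
\]
is transversal to every $a_{y,t}$.

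Let $\varepsilon$ be given by Lemma \ref{ift} for the compact set $\{(a_{y,t},U_0)\}$. Choose $0=t_0<\dots<t_l=1$ such that $\|a_{y,t}-a_{y,t_i}\|_1<\varepsilon$ for $t\in[t_i,t_{i+1}]$. These choices do not involve any wave function.

{\em Step 2: lifting over one interval.} Let $f_y$ be any continuous lift of $a_{y,t_i}$. By Proposition \ref{presc}, after a homotopy inside the fibres of $\mu$ we may assume the following for some $d$. With $\hat f_y=\sigma^df_y$, the function $\sigma\hat f_y$ is so close to $g_j$ on $J_j$ that the map
\[
c\mapsto\Ad_{\sigma\hat f_y}^{-1}\sum_jc_j\phi_je
\]
is within $\varepsilon/2$ of $U_0$ for all $y$. We have no control of $\hat f_y$ off the arcs, and need none, since the $\phi_j$ vanish there.

Now that the compact family $\hat f_y$ is fixed, approximate each $\phi_j$ in $\sH^{3/2}(\gamma)$ by a Laurent polynomial $\psi_j$. Put $Vc=\sum c_j\psi_je$. If the approximation is close enough, $\Ad_{\sigma\hat f_y}^{-1}V$ is within $\varepsilon$ of $U_0$ for all $y$.

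By (\ref{shift}), $\mu(\hat f_y)=a_{y,t_i}$. So the modification of $\hat f_y$ with this $V$, with $v=0$ and with $b=a_{y,t}-a_{y,t_i}$ is defined for all $t\in[t_i,t_{i+1}]$. Applying $\sigma^{-d}$ to it, we get a lift of $a_{y,t}$ over this interval which starts at $f_y$.

{\em Step 3: removing the pauses.} Concatenate the homotopies of Step 2 for $i=0,\dots,l-1$. We obtain a continuous family $F_{y,\lambda}$, $\lambda\in[0,1]$, starting at the given lift, with $\mu(F_{y,\lambda})=a_{y,\rho(\lambda)}$. Here $\rho:[0,1]\to[0,1]$ is continuous, nondecreasing and onto.

Take $\Phi$ from Lemma \ref{Phi} for this compact family. Let $\rho'$ be an increasing homeomorphism of $[0,1]$ sufficiently close to $\rho$. Then
\[
\Phi\big(F_{y,\lambda},\ a_{y,\rho'(\lambda)}-a_{y,\rho(\lambda)},\ 0\big)
\]
is a lift of $a_{y,\rho'(\lambda)}$ with the same initial value. Reparametrizing by $\rho'$ gives the required lift, so $\mu$ is a Serre fibration.

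The space $\cP$ is nonempty and $\cA$ is a vector space. Hence $\mu$ is onto, and the inclusion of each fibre is a weak equivalence. By (\ref{triv}), $\cP$ is homotopy equivalent to $\cG_E$. \epf

We shall also need a smoothing remark. A continuous path or sphere in $\mu^{-1}(a)$ can be approximated by a smooth one in $\cP$, keeping the endpoints of a path. The map $f\mapsto\Phi(f,a-\mu(f),0)$ then returns it smoothly to $\mu^{-1}(a)$, without changing its homotopy class in $\cP$. So any two points of $\mu^{-1}(a)$ are joined by a smooth path in $\mu^{-1}(a)$, and every class in $\pi_2(\cP)$ has a smooth representative there.

\section{Symplectic leaves and the elliptic curve}\label{s3}

We now draw the consequences of Theorem \ref{main} for the Poisson manifold $\cS$.

\subsection{Classification of the leaves}

A {\em cotangent path} is a smooth path $T(t)\in\cS$ together with a smooth path of covectors $\alpha(t)$ such that $\dot TT^{-1}=\Pi_T\alpha$. A {\em symplectic leaf} is a maximal set of points joined by chains of such paths.

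\begin{theorem}\label{leaves}
(i) Every holomorphic $G$--bundle on $E$ is isomorphic to $P_T$ for some $T\in\cS$. Two opers $T,T'$ lie on the same leaf if and only if $P_T\simeq P_{T'}$. The space of leaves is homeomorphic to $\cA/\cG_E$.

(ii) $\ker\Pi_T\simeq H^0(E,\operatorname{ad}P_T)$ and $\operatorname{coker}\Pi_T\simeq H^1(E,\operatorname{ad}P_T)$. So the leaf through $T$ has codimension $\dim\operatorname{Aut}P_T$.

(iii) The leaf of a bundle $P$ is the quotient of a space weakly equivalent to $C^\infty(E,G)$ by a free action of $\operatorname{Aut}P$.

(iv) Opers with Laurent polynomial coefficients are dense in every leaf.

(v) A holomorphic function on $\cS$ which is constant on the leaves is constant.
\end{theorem}

\pf (i) The first assertion is the surjectivity of $\mu$.

Given a cotangent path, solve $\dot gg^{-1}=\xi_{\alpha(t)}$, $g(0)=1$, pointwise in $z$. The solution is a path in $\cG$. By Proposition \ref{red}, $T(t)$ and $g(t)\cdot T(0)$ satisfy the same ordinary differential equation, so they coincide. Thus the bundle is constant on each leaf.

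Conversely, let $T'=g\cdot T$ and $\pi(f)=T$. Then $\pi(gf)=T'$ and $\mu(gf)=\mu(f)$. By Theorem \ref{main} and the smoothing remark, $f$ and $gf$ are joined by a smooth path in a fibre of $\mu$. Its velocity lies in $\Lambda_{T(t)}$, so by Proposition \ref{red} it projects to a cotangent path.

The leaves are therefore the sets $\pi(\mu^{-1}(a))$. Both $\pi$ and $\mu$ are open surjections, so the space of leaves and $\cA/\cG_E$ are the same quotient of $\cP$.

(ii) Let $\pi(f)=T$ and $a=\mu(f)$. By Proposition \ref{red}, $\ker\Pi_T\simeq\ker d\mu\cap\ker d\pi\simeq\ker\db_a$. Since $d\pi$ and $d\mu$ are onto,
\[
\operatorname{coker}\Pi_T\simeq T_f\cP/(\ker d\pi+\ker d\mu)\simeq\operatorname{coker}\db_a .
\]
The two spaces have equal dimension by the Riemann--Roch theorem.

(iii) The fibres of $\pi$ on $\mu^{-1}(a)$ are the orbits of the stabilizer of $a$ in $\cG_E$. This stabilizer is $\operatorname{Aut}P$. Now apply Theorem \ref{main}.

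(iv) Let $\pi(f)=T=e^tw$. Let $t_j\to t$ be the Laurent truncations of $t$. Put $T_j=e^{t_j}w$ and $v_j=\log(T_jT^{-1})$, so that $v_j\to0$. For large $j$, the oper $\pi(\Phi(f,0,v_j))=e^{Vc_j}T_j$ lies on the leaf of $T$. It is a Laurent polynomial because $N'$ is unipotent, and it tends to $T$ because $c_j\to0$.

(v) Such a function descends to a $\cG_E$--invariant function $\varphi$ on $\cA$. It is smooth because $\mu$ has local sections, and holomorphic because $d\mu$ is complex linear and onto. On the constant $\mathfrak h$--valued forms, $\varphi$ is an entire function. It is periodic under the full lattice of translations induced by the homomorphisms $E\to H$ of real Lie groups. Hence it is constant there. The orbits of these forms are dense, so $\varphi$ is constant. \epf

Parts (i) and (iv) solve the inverse monodromy problem for opers.

\begin{corollary}
Every holomorphic loop in $G$ is gauge equivalent to an oper with Laurent polynomial coefficients. In particular, every rank $n$ vector bundle on $E$ with trivial determinant is the bundle of solutions of an equation
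\[
\psi(p^nz)+t_1(z)\psi(p^{n-1}z)+\dots+t_{n-1}(z)\psi(pz)+(-1)^n\psi(z)=0,\qquad t_i\in\C[z,z^{-1}].
\]
\end{corollary}

For the second assertion, recall that for $SL_n$ and the standard Coxeter element, $S$ consists of companion matrices up to a constant conjugation.

For $SL_2$, Atiyah's classification \cite{At} gives the complete list of leaves of the deformed Virasoro bracket. Here $\mathcal L$ denotes a line bundle on $E$.
\begin{center}
\begin{tabular}{l|c}
bundle & codimension of the leaf\\ \hline
$\mathcal L\oplus\mathcal L^{-1}$, $\deg\mathcal L=0$, $\mathcal L^2$ nontrivial & $1$\\
nonsplit self--extension of $\mathcal L$, $\mathcal L^2$ trivial & $1$\\
$\mathcal L\oplus\mathcal L$, $\mathcal L^2$ trivial & $3$\\
$\mathcal L\oplus\mathcal L^{-1}$, $\deg\mathcal L=j>0$ & $2j+1$
\end{tabular}
\end{center}

\subsection{Morita equivalence and modular invariance}

Following \cite{Xu}, we call two Poisson manifolds {\em Morita equivalent} if some symplectic manifold has a Poisson map onto the first and an anti--Poisson map onto the second, with the following properties. Both maps have smooth local sections through every point. Their fibres are connected, simply connected and orthogonal to each other. Cotangent paths lift along both maps; this is the form that completeness takes in our setting.

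\begin{theorem}\label{morita}
For every $w$, the Poisson manifold $\cS$ is Morita equivalent to the linear Poisson space $\cA$.
\end{theorem}

\pf By (\ref{triv}) and Theorem \ref{main}, the inclusions of the fibres of $\pi$ and of $\mu$ into $\cP$ are weak equivalences. So the preimages of these fibres in the universal covering of $\cP$ are connected and simply connected. By Theorem \ref{pair} this covering is a dual pair. A cotangent path in $\cS$ lifts to $g(t)f$, with $g(t)$ as in the proof of Theorem \ref{leaves}. A cotangent path in $\cA$ lifts in the same way to $fk(t)$, with $k(t)\in\cG_E$. \epf

The space $\cA$ depends only on $G$ and $E$, and its bracket only on the choice of a holomorphic differential. Write $p=e^{2\pi i\tau}$. After a rescaling of the brackets, the reductions for all elliptic classes and all points of the $SL_2(\Z)$--orbit of $\tau$ are thus Morita equivalent to one and the same space. For the transformation $\tau\mapsto-1/\tau$ this has a concrete consequence: every oper has a modular dual.

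\begin{corollary}
Let $T:\C\to S$ be entire and $1$--periodic. There are an entire $\tau$--periodic map $T':\C\to S$ and an entire map $g:\C\to G$ such that
\[
g(x+\tau)=T(x)g(x),\qquad g(x)=g(x-1)T'(x).
\]
\end{corollary}

\pf The curve $\C/(\Z+\tau\Z)$ is uniformized both by $e^{2\pi ix}$ and by $e^{2\pi ix/\tau}$. In the second coordinate the shift is $x\mapsto x-1$. Let $f$ be a wave function of $T$. By Theorem \ref{main}, the second uniformization has an oper $T'$ and a wave function $f'$ with $f'^{-1}\db f'=f^{-1}\db f$. Put $g=ff'^{-1}$. \epf

\subsection{Periods of the symplectic forms}

The symplectic form of a leaf is $\omega(\Pi\alpha,\Pi\alpha')=\alpha(\Pi\alpha')$. By (\ref{ham}), $\pi^*\omega=\Omega$ on the fibres of $\mu$. A {\em period} of a leaf is the integral of $\omega$ over a smooth sphere in the leaf whose differential is $\Pi$ applied to a smooth covector--valued one--form. An isomorphism of Poisson manifolds is understood to induce an isomorphism of the bundles of covectors, so it preserves periods.

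\begin{theorem}\label{periods}
Every element of the lattice $\Gamma=4\pi^2(\Z+\tau\Z)$ is a period of every leaf. The leaf of the trivial bundle has no other periods. Consequently, if two reduced spaces are isomorphic, even after a rescaling of the bracket, then their elliptic curves are isomorphic.
\end{theorem}

\pf We first show that the integrals of $\Omega$ over $\pi_2(\cP)$ form the lattice $\Gamma$. By (\ref{triv}) we may work in one fibre $f_0\cG_E$ of $\pi$. Put $a_0=\mu(f_0)$ and $\rho=\delta k\,k^{-1}$. On this fibre
\[
\Omega(\rho_1,\rho_2)=\frac1{2\pi i}\int_E\frac{dz}z\wedge\big(\rho_1,\db\rho_2+[a_0,\rho_2]\big).
\]
The term containing $a_0$ is the differential of a right invariant one--form. In the real coordinates $z=e^{2\pi i(x_1+\tau x_2)}$ the other term is
\[
\int_0^1\!\!\int_0^1\big((\rho_1,\partial_2\rho_2)-\tau(\rho_1,\partial_1\rho_2)\big)\,dx_1dx_2 .
\]

The invariant form on $C^\infty(S^1,G)$ defined by $\int(\rho_1,d\rho_2)$ has period $\pm4\pi^2$ on a generator of $\pi_2\simeq\Z$ \cite[\S4.4]{PS}. Restrict a sphere in $\cG_E$ to the circles of direction $x_i$. We get homotopic spheres in this loop group, of class $n_i$ say. The period of $\Omega$ is then $\pm4\pi^2(n_2-\tau n_1)$. All pairs $(n_1,n_2)$ occur, as one sees from products of maps which depend on one coordinate only. This was in essence observed in \cite[\S2]{EF}.

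By Theorem \ref{main} and the smoothing remark, every class in $\pi_2(\cP)$ is represented by a smooth sphere in $\mu^{-1}(a)$, for any $a$. Projecting to $\cS$ proves the first assertion.

Now let $T$ run over a smooth sphere in the leaf of the trivial bundle. Each $T$ has a unique holomorphic wave function $f$ with $f(1)=1$. Write $f=f_Tk$. Then $k$ solves $\db k+\mu(f_T)k=0$ on $E$, and $k(1)=1$. The matrix solutions of this elliptic equation form a space of constant dimension, so $k$ depends smoothly on the point of the sphere. The sphere therefore lifts smoothly to $\mu^{-1}(0)$, and its period lies in $\Gamma$.

Thus $\Gamma$ is the set of periods common to all the leaves. A rescaling of the bracket changes it by a homothety, and $E\simeq\C/\Gamma$. \epf

\section*{Discussion}

Theorems \ref{morita} and \ref{periods} describe the role of the elliptic r--matrix. The isomorphism of \cite{Se} removes elliptic functions from the constraints, but the curve survives in the reduced space as its period lattice. Conversely, the curve and the group determine the reduced space up to Morita equivalence and rescaling. We do not know whether the reduced spaces for $\tau$ and $-1/\tau$ are actually isomorphic.

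Our results concern the classical reduction on holomorphic loops. We make no claim about formal Laurent series, and we do not construct a quantization. The results do restrict what an orbit method for deformed $W$--algebras can look like. Since $\Gamma$ has rank two, no leaf has a prequantum line bundle, for any value of the Planck constant. The natural structure group is $\C/\Gamma\simeq E$, as for the central extension of the current group in \cite{EF}. It would be interesting to find the quantum counterpart of the dual pair $\cP$, and of the modular invariance that it implies.

\end{document}
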